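\documentclass[aps,prx,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\EP}[1]{E_{\mathrm P}^{(#1)}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{R\'enyi Entanglement of Purification Is Non-additive at Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The R\'enyi entanglement of purification was recently shown to be nonadditive at orders $\alpha\le1$, using two-qubit states. We prove that it is nonadditive at every order $\alpha\in(1,\infty]$, including $\alpha=2$, and that at every $\alpha\ne1$ the two-copy gap can be proportional to the number of qubits. Below one the violation is asymptotically maximal: we give classical states for which one copy and two copies both cost $(1+o(1))\log d$, where $d$ is the smaller local dimension. Above one we convert counterexamples for minimum output entropy into counterexamples for entanglement of purification. This gives explicit violations, as well as states for which two copies cost at most a fraction $(3+1/\alpha)/4+o(1)$ of the product value. Combining both constructions with the known von Neumann example, we obtain one state that violates two-copy additivity at all $\alpha\in[0,\infty]$ simultaneously.
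\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Preparing many copies of a correlated state together can be cheaper than preparing them one at a time. The asymptotic cost is then a regularized quantity,
\begin{equation*}
 Q^\infty(\rho)=\lim_{n\to\infty}\frac1nQ(\rho^{\otimes n}),
\end{equation*}
and the one-copy cost $Q$ only bounds it from above. A counterexample to additivity shows that this bound is not exact. To decide whether it is at least a good approximation, one must know how large the violation can be.

For the minimum output entropy of a channel, much is known about both questions. Werner and Holevo found a violation at large R\'enyi order~\cite{WernerHolevo}. Hayden and Winter obtained a gap of order $\log d$ at every order $\alpha>1$~\cite{HaydenWinter}, and Aubrun, Szarek, and Werner traced it to Dvoretzky's theorem~\cite{ASW}. Hastings settled the von Neumann case~\cite{Hastings}. Counterexamples are now known at all orders~\cite{LLNW}, and explicit ones at all orders above one~\cite{DerksenLovitz}.

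Less is known for the entanglement of purification (EoP). Its regularization is the entanglement cost of preparing a state with negligible communication~\cite{Terhal}, and it determines the rate of visible compression~\cite{Hayashi}. Its R\'enyi versions enter strong converse bounds for the latter task~\cite{Khanian}. Chen and Winter gave numerical evidence against additivity at $\alpha=1$~\cite{ChenWinter}. Negari and Baghali Khanian proved nonadditivity for each $0\le\alpha<1$ by changing one sign in the two-copy purification of a classical two-qubit state~\cite{NK}. They also showed that these states are additive for $\alpha\ge2$. The same authors later proved nonadditivity at $\alpha=1$ for Werner states and asked whether it extends to higher orders~\cite{KN}.\footnote{A computer-assisted proof at $\alpha=1$ was announced earlier by Krohn-Grimberghe~\cite{Krohn}. One of its lemmas is disputed in Ref.~\cite{KN}, and we do not use it.} The results available at $\alpha=2$ are additivity theorems for structured families~\cite{FarajiKhanian,Faraji,NK}. Outside an unspecified neighborhood of one, which continuity provides, we know of no published counterexample above one. Below one, a two-qubit state cannot have a two-copy gap of more than one bit.

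In this paper we cover all remaining orders and show that the violation can be large. Below one, we apply the sign change of Ref.~\cite{NK} to a classical state in which Bob holds a noisy copy of one random bit of Alice's string. Two copies of this state cost asymptotically the same as one, which is the largest violation possible. Above one, we let the inner product of two independent classical labels select a vector from an entangled subspace. We prove that the one-copy EoP is then controlled by the minimum entanglement of the subspace. On two copies, a pattern of phases reproduces the large eigenvalue found by Hayden and Winter. Reference~\cite{NK} suggested that EoP might supply counterexamples for minimum output entropy, and our construction is a transfer in the opposite direction. Finally, we combine the two families with the example of Ref.~\cite{KN} into one state that is nonadditive at every order. Only this last step uses Ref.~\cite{KN}.

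\bigskip

All systems are finite dimensional and $\log$ has base two. For $\alpha\in[0,\infty]$,
\begin{equation}
 \EP{\alpha}(\rho_{AB})=\inf_{\ket\Psi_{ABA'B'}}S_\alpha\bigl(\Tr_{BB'}\proj\Psi\bigr),
\end{equation}
where $\ket\Psi$ ranges over the purifications of $\rho_{AB}$. The entropy is $S_\alpha(\sigma)=(1-\alpha)^{-1}\log\Tr\sigma^\alpha$, defined by limits at $\alpha=0,1,\infty$. We study the gap
\begin{equation}
 \Delta_\alpha(\rho)=2\EP{\alpha}(\rho)-\EP{\alpha}(\rho^{\otimes2}).
\end{equation}
With $d_B=\dim B$, it obeys
\begin{equation}
 0\le\Delta_\alpha(\rho)\le\EP{\alpha}(\rho)\le\log d_B.
 \label{eq:trivial}
\end{equation}
The three inequalities hold because purifications can be tensored, because a purification of $\rho^{\otimes2}$ also purifies $\rho$, and because $B'$ may be trivial.

We identify a bipartite vector $\ket X=\sum_{ij}X_{ij}\ket i\ket j$ with its coefficient matrix $X$, and write $\|X\|_p$ for the Schatten norm. For $\alpha>1$ put $\alpha'=\alpha/(\alpha-1)$, with $\alpha'=1$ at $\alpha=\infty$. A purification with coefficient matrix $M$ across $AA':BB'$ then has entropy
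\begin{equation}
 S_\alpha(MM^\dagger)=-\alpha'\log\|M\|_{2\alpha}^2 .
 \label{eq:norm}
\end{equation}

\section{ONE-COPY BOUNDS}\label{sec:onecopy}

A counterexample needs a lower bound that holds for all purifications of one copy, whatever the size of the ancillas. We prove such a bound for two families of states, one for each side of $\alpha=1$.

The first family is classical. Fix $m\ge2$ and a list of strings $x^1,\dots,x^N\in\{\pm1\}^m$. Alice holds $i\in\{1,\dots,N\}$. Bob holds a position $j\in\{1,\dots,m\}$ and a sign $y=\pm1$, so $d_B=2m$. Let $\rho_m$ be the diagonal state with probabilities
\begin{equation}
 P(i;j,y)=\frac1{2mN}\Bigl(1+\frac{y\,x^i_j}{\sqrt2}\Bigr).
 \label{eq:P}
\end{equation}
We require the list to be \emph{representative}, meaning that
\begin{equation}
 \frac1N\sum_i\Bigl\|\sum_jx^i_jD_j\Bigr\|_\infty
 \le\mathbb E_x\Bigl\|\sum_jx_jD_j\Bigr\|_\infty+\frac18
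 \label{eq:representative}
\end{equation}
for all Hermitian $m\times m$ matrices $D_1,\dots,D_m$ with $\max_x\|\sum_jx_jD_j\|_\infty\le1$. Here $x$ is uniform on $\{\pm1\}^m$. The list of all $2^m$ strings is representative and gives a fully explicit state. Appendix~\ref{app:tail} shows that a representative list of length $N=600m^3$ also exists, and then $\rho_m$ occupies $O(\log m)$ qubits.

\begin{theorem}\label{thm:classical}
For every $0\le\alpha<1$,
\begin{equation}
 \EP{\alpha}(\rho_m)\ge\log m-\log\ln(2m)-10-\frac5{1-\alpha}.
 \label{eq:classicalbound}
\end{equation}
\end{theorem}

\begin{proof}
Let $q_1\ge q_2\ge\cdots$ be the Schmidt weights of any purification, and put
\begin{equation}
 r=\Bigl\lfloor\frac{m}{1024\ln(2m)}\Bigr\rfloor .
 \label{eq:r}
\end{equation}
An $r$-dimensional subspace on Bob's side is too small to carry the correlation between $y$ and $x^i_j$. Appendix~\ref{app:tail} makes this quantitative and proves
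\begin{equation}
 \sum_{l>r}q_l\ge\frac1{32}.
 \label{eq:tail}
\end{equation}
For $l>r$ we have $q_l\le1/(r+1)$, so every nonzero such weight satisfies $q_l^\alpha\ge q_l(r+1)^{1-\alpha}$. The entropy is therefore at least $\log(r+1)-5/(1-\alpha)$, which gives Eq.~\eqref{eq:classicalbound}.
\end{proof}

The second family starts from a subspace $\cU\subseteq\mathbb C^d\otimes\mathbb C^d$ of dimension $s\ge2$. We assume that $\cU$ is \emph{real}, that is, closed under entrywise complex conjugation. Define
\begin{equation}
 \nu_p=\max\{\|X\|_p: X\in\cU,\ \|X\|_2=1\}.
\end{equation}
Then $-\alpha'\log\nu_{2\alpha}^2$ is the minimum output entropy of the channel whose Stinespring isometry has range $\cU$.

Let $\zeta=e^{2\pi\mathrm i/s}$. We use an orthonormal basis $(X_g)_{g\in\mathbb Z_s}$ of $\cU$ that is unbiased with respect to its complex conjugate:
\begin{equation}
 \Tr X_g^{\mathsf T}X_h=\zeta^{gh}/\sqrt s .
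 \label{eq:unbiased}
\end{equation}
To construct it, note that the matrix $F=[\zeta^{gh}/\sqrt s]$ is symmetric and unitary. It has a unitary square root $U$ that is a polynomial in $F$, and hence symmetric. If $(E_h)$ is a real orthonormal basis of $\cU$, then $X_g=\sum_hU_{gh}E_h$ satisfies Eq.~\eqref{eq:unbiased}, because $UU^{\mathsf T}=F$.

Now give Alice and Bob independent uniform labels $a,b\in\mathbb Z_s^n$, and let them share the basis vector indexed by $a\cdot b\in\mathbb Z_s$. With $k=s^n$, the state is
\begin{equation}
 \rho_{\cU,n}=\frac1{k^2}\sum_{a,b}\proj a\otimes\proj b\otimes\proj{X_{a\cdot b}} .
 \label{eq:rhoU}
\end{equation}
System $A$ consists of $a$ and the first factor $\mathbb C^d$, and system $B$ consists of $b$ and the second.

\begin{theorem}\label{thm:subspace}
Let $1<\alpha\le\infty$, let $\ell$ be the smallest prime factor of $s$, and put
\begin{equation}
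 \varepsilon_n=2s\,\ell^{-n/(6\alpha')} .
 \label{eq:eps}
\end{equation}
The coefficient matrix $M$ of every purification of $\rho_{\cU,n}$ satisfies
\begin{equation}
 \|M\|_{2\alpha}\le(1+\varepsilon_n)\,\frac{\nu_{2\alpha}}{\sqrt s}.
 \label{eq:subspacebound}
\end{equation}
\end{theorem}

Up to an error that vanishes as $n\to\infty$, the EoP is thus at least the minimum output entropy plus $\alpha'\log s$.

\begin{proof}
Set $p=2\alpha$. The vectors $\ket a\ket b\ket{X_{a\cdot b}}$ are orthonormal, so every purification attaches orthonormal vectors $\ket{Y_{ab}}_{A'B'}$ to them. Hence
\begin{equation}
 M=\frac1k\sum_{a,b}X_{a\cdot b}\otimes\ket a\!\bra b\otimes Y_{ab}.
\end{equation}
Let $(\widehat X_t)_{t\in\mathbb Z_s}$ be the orthonormal basis of $\cU$ defined by $X_g=s^{-1/2}\sum_t\zeta^{tg}\widehat X_t$. Then $M=s^{-1/2}\sum_t\widehat X_t\otimes W_t$, where
\begin{equation}
 W_t=\frac1k\sum_{a,b}\zeta^{t\,a\cdot b}\ket a\!\bra b\otimes Y_{ab},
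 \qquad\|W_t\|_2=1 .
 \label{eq:Wt}
\end{equation}

Put $\eta=\ell^{-n/6}$. Split the singular value decomposition as $W_t=L_t+R_t$, where $L_t$ keeps the singular values larger than $\eta$. Any one $L_t$ can have unit norm. The key fact, proved in Appendix~\ref{app:fourier}, is that all $s$ of them together have hardly more:
\begin{equation}
 \sum_t\|L_t\|_2^2\le1+s\eta .
 \label{eq:budget}
\end{equation}

For $p\ge2$, every block matrix obeys~\cite{BhatiaKittaneh}
\begin{equation}
 \bigl\|[C_{ij}]\bigr\|_p^2\le\sum_{i,j}\|C_{ij}\|_p^2 .
 \label{eq:block}
\end{equation}
For a single block row this is the triangle inequality for $\|\sum_jC_jC_j^\dagger\|_{p/2}$. The same holds for a block column, and the two cases combine to give Eq.~\eqref{eq:block}. View $\sum_t\widehat X_t\otimes L_t$ as a block matrix with blocks $C_{ij}=\sum_t(L_t)_{ij}\widehat X_t$. Each block lies in $\cU$, so $\|C_{ij}\|_p^2\le\nu_p^2\sum_t|(L_t)_{ij}|^2$. Equations~\eqref{eq:budget} and \eqref{eq:block} give
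\begin{equation}
 \Bigl\|\sum_t\widehat X_t\otimes L_t\Bigr\|_p\le\nu_p\sqrt{1+s\eta}.
\end{equation}

The remainders satisfy $\|R_t\|_\infty\le\eta$ and $\|R_t\|_2\le1$, so $\|R_t\|_p\le\eta^{1-2/p}=\eta^{1/\alpha'}$. This is where $\alpha>1$ is needed. By the triangle inequality,
\begin{equation}
 \|M\|_p\le\frac{\nu_p}{\sqrt s}\Bigl(\sqrt{1+s\eta}+s\eta^{1/\alpha'}\Bigr).
\end{equation}
Since $\eta\le\eta^{1/\alpha'}$, the bracket is at most $1+2s\eta^{1/\alpha'}=1+\varepsilon_n$.
\end{proof}

\section{MAXIMAL NONADDITIVITY BELOW ONE}\label{sec:below}

At $\alpha=0$, the EoP of a classical state is the logarithm of the positive semidefinite rank of its probability table~\cite{JSWZ}. Lee, Wei, and de Wolf showed that this rank is not multiplicative~\cite{LWdW}. The witness of Ref.~\cite{NK} lowers the two-copy Schmidt rank from four to three by reversing one sign in a table whose amplitudes have ratio $\sqrt2-1$. We chose the bias in Eq.~\eqref{eq:P} so that our amplitudes have the same ratio. The same sign rule now lowers the rank from order $m^2$ to order $m$.

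\begin{theorem}\label{thm:below}
For every $0\le\alpha<1$, the classical state $\rho_m$ satisfies $\EP{\alpha}(\rho_m^{\otimes2})\le\log(2m+1)$ and
\begin{equation}
 \Delta_\alpha(\rho_m)\ge\log m-2\log\ln(2m)-22-\frac{10}{1-\alpha}.
 \label{eq:gapbelow}
\end{equation}
In particular, for fixed $\alpha<1$ and $d_B=2m\to\infty$,
\begin{align}
 \Delta_\alpha(\rho_m)&=\log d_B-O(\log\log d_B),\nonumber\\
 \EP{\alpha}(\rho_m^{\otimes2})&=(1+o(1))\,\EP{\alpha}(\rho_m).
 \label{eq:maximal}
\end{align}
\end{theorem}

By Eq.~\eqref{eq:trivial}, the leading terms in Eq.~\eqref{eq:maximal} cannot be improved, even with quantum states.

\begin{proof}
Put $u=\sqrt2-1$ and $h=y\,x^i_j\in\{\pm1\}$. The two values of $P$ have ratio $(\sqrt2-1)/(\sqrt2+1)=u^2$. For a constant $c>0$, the amplitude $\sqrt P$ therefore equals $c$ when $h=1$ and $cu$ when $h=-1$.

On two copies, write $I=(i,i')$ for Alice's labels and $J=(j,y,j',y')$ for Bob's, and let $h'=y'x^{i'}_{j'}$. Define
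\begin{equation}
 K_{IJ}=c^2\Bigl[u+\frac{1-u}2\,(h+h')\Bigr].
 \label{eq:K}
\end{equation}
The bracket equals $1$ if $h=h'=1$ and $u$ if $h\ne h'$. If $h=h'=-1$, it equals $2u-1=-u^2$. In every case $K_{IJ}^2=P(i;j,y)P(i';j',y')$, so
\begin{equation}
 \sum_{I,J}K_{IJ}\ket I_A\ket I_{A'}\ket J_B\ket J_{B'}
\end{equation}
purifies $\rho_m^{\otimes2}$.

As a matrix in $(I,J)$, the function $h=\sum_{l=1}^m x^i_l\,(y\,\delta_{lj})$ has rank at most $m$, and so does $h'$. Hence $\rank K\le2m+1$, and every R\'enyi entropy of this purification is at most $\log(2m+1)\le\log m+2$. Theorem~\ref{thm:classical} now gives Eq.~\eqref{eq:gapbelow}. Together with Eq.~\eqref{eq:trivial}, this gives Eq.~\eqref{eq:maximal}.
\end{proof}

The product amplitude contains a term proportional to $hh'$, and the sign change removes exactly that term. The effect resembles quantum hedging~\cite{MolinaWatrous}, where a correlated strategy never loses two independent games at once.

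\section{EXTENSIVE NONADDITIVITY ABOVE ONE}\label{sec:above}

Above one, a single large Schmidt weight is enough to make the entropy small. Hayden and Winter found such a weight by testing a maximally entangled input against maximally entangled states on the outputs~\cite{HaydenWinter}. A purification has no input to choose, but it can attach an arbitrary phase to each value of the classical labels. Equation~\eqref{eq:unbiased} lets these phases do the same job.

\begin{theorem}\label{thm:transfer}
For every real subspace $\cU$, every $n\ge1$, and every $1<\alpha\le\infty$,
\begin{equation}
 \EP{\alpha}(\rho_{\cU,n}^{\otimes2})\le\alpha'\log(sd^2).
 \label{eq:twocopy}
\end{equation}
Consequently,
\begin{equation}
 \Delta_\alpha(\rho_{\cU,n})\ge\alpha'\log\frac{s}{d^2\,\nu_{2\alpha}^4\,(1+\varepsilon_n)^4}.
 \label{eq:transfer}
\end{equation}
If $\nu_{2\alpha}^4<s/d^2$, then $\rho_{\cU,n}$ violates additivity at order $\alpha$ for all sufficiently large $n$.
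\end{theorem}

\begin{proof}
Write $\mathbf a=(a_1,a_2)$ and $\mathbf b=(b_1,b_2)$ for the labels of the two copies, and put $g=a_1\cdot b_1$ and $h=a_2\cdot b_2$. Let $\ket{\bar{\mathbf a}}$ denote Alice's labels together with a copy of them in $A'$, and define $\ket{\bar{\mathbf b}}$ in the same way. The vector
\begin{equation}
 \ket\Psi=\frac1{k^2}\sum_{\mathbf a,\mathbf b}\zeta^{-gh}\,
 \ket{\bar{\mathbf a}}\ket{\bar{\mathbf b}}\ket{X_g}\ket{X_h}
\end{equation}
purifies $\rho_{\cU,n}^{\otimes2}$, since tracing out $A'B'$ removes the phases.

Let $\ket\Phi=d^{-1/2}\sum_i\ket{ii}$. On Alice's side take the unit vector $k^{-1}\sum_{\mathbf a}\ket{\bar{\mathbf a}}\ket\Phi$, where $\ket\Phi$ joins her two copies of $\mathbb C^d$. Take the analogous vector on Bob's side. By Eq.~\eqref{eq:unbiased}, the overlap of their product with $\ket\Psi$ is
\begin{equation}
 \frac1{k^4}\sum_{\mathbf a,\mathbf b}\zeta^{-gh}\,\frac{\Tr X_g^{\mathsf T}X_h}{d}
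 =\frac1{d\sqrt s}.
\end{equation}
The largest Schmidt weight of $\ket\Psi$ is therefore at least $1/(sd^2)$, and Eq.~\eqref{eq:norm} gives Eq.~\eqref{eq:twocopy}. Theorem~\ref{thm:subspace} gives
\begin{equation*}
 2\EP{\alpha}(\rho_{\cU,n})\ge\alpha'\log\frac{s^2}{\nu_{2\alpha}^4(1+\varepsilon_n)^4},
\end{equation*}
and subtraction yields Eq.~\eqref{eq:transfer}.
\end{proof}

The condition $\nu_{2\alpha}^4<s/d^2$ is the standard sufficient condition for nonadditivity of minimum output entropy, so known subspaces can be inserted directly. The simplest is the antisymmetric subspace of two qutrits, which underlies the example of Ref.~\cite{WernerHolevo}. It has $s=d=3$, and each of its unit vectors has Schmidt weights $(\tfrac12,\tfrac12)$. Thus $\nu_{2\alpha}^4=4^{-1/\alpha'}$, which is below $1/3$ for all $\alpha\ge5$.

Derksen and Lovitz constructed an explicit real subspace satisfying the condition for each $\alpha>1$~\cite[Sec.~2]{DerksenLovitz}. It is the orthogonal complement of $\mathrm{Sym}^{2e}(\mathbb C^f)$ in $\mathrm{Sym}^e(\mathbb C^f)\otimes\mathrm{Sym}^e(\mathbb C^f)$, for suitable $e$ and $f$. Theorem~\ref{thm:transfer} therefore gives a deterministic EoP counterexample at every order above one.

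At $\alpha=2$ one can take $e=2$ and $f=7$, so that $d=28$ and $s=574$. No unit vector in this subspace has a Schmidt weight above $5/6$~\cite{DerksenLovitz}. Hence $\nu_4^4\le(5/6)^2+(1/6)^2=13/18$, while $s/d^2=41/56$. For $n=228$ we have $\varepsilon_n=1148\cdot2^{-19}<0.0022$ and $(1+\varepsilon_n)^4<1.01$, so
\begin{equation}
 \Delta_2(\rho_{\cU,228})\ge2\log\frac{369}{364\times1.01}>0 .
\end{equation}

These explicit gaps are small. A random subspace makes the gap proportional to the number of qubits.

\begin{theorem}\label{thm:above}
Fix $1<\beta\le\infty$. For every sufficiently large $d$ there is a state $\rho$, with local dimensions at most $d^{22\beta'}$, such that for all $\alpha\in[\beta,\infty]$,
\begin{align}
 \EP{\alpha}(\rho)&\ge\alpha'\,(2\log d-12),\label{eq:above1}\\
 \EP{\alpha}(\rho^{\otimes2})&\le\alpha'\,\bigl[(3+1/\beta)\log d+1\bigr].\label{eq:above2}
\end{align}
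In particular, choosing $\beta=\alpha$ gives $\Delta_\alpha(\rho)\ge\log d-25\alpha'$ and
\begin{equation}
 \frac{\EP{\alpha}(\rho^{\otimes2})}{2\EP{\alpha}(\rho)}\le\frac34+\frac1{4\alpha}+o(1).
\end{equation}
\end{theorem}

\begin{proof}
By Bertrand's postulate there is a prime $s$ with $d^{1+1/\beta}\le s\le2d^{1+1/\beta}$. For large $d$, Appendix~\ref{app:random} provides a real subspace $\cU$ of dimension $s$ with
\begin{equation}
 \nu_{2\beta}\le17\sqrt s/d .
 \label{eq:dvoretzky}
\end{equation}
Take $n=\lceil6\beta'\rceil$ and $\rho=\rho_{\cU,n}$. Each local dimension is $ds^n\le d^{3n+1}\le d^{22\beta'}$.

Apply Theorem~\ref{thm:subspace} at order $\beta$. Since $s$ is prime, $\ell=s$ and $\varepsilon_n\le2$. Schatten norms decrease with the exponent, so for $\alpha\ge\beta$ every purification has
\begin{equation}
 \|M\|_{2\alpha}\le\|M\|_{2\beta}\le51/d<2^6/d .
\end{equation}
This proves Eq.~\eqref{eq:above1}. Equation~\eqref{eq:above2} follows from Eq.~\eqref{eq:twocopy} and the upper bound on $s$.
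\end{proof}

\section{ONE STATE FOR ALL ORDERS}\label{sec:all}

Theorems~\ref{thm:below} and \ref{thm:above} each handle a whole range of orders with a single state, provided the range stays away from one. To cover the interval between them we use the following result of Baghali Khanian and Negari~\cite{KN}: the two-qubit Werner state $W$ with singlet weight $1/64$ satisfies
\begin{equation}
 \lim_{n\to\infty}\frac1n\EP{1}(W^{\otimes n})<\EP{1}(W).
 \label{eq:werner}
\end{equation}

\begin{theorem}\label{thm:all}
There is a finite-dimensional state $\rho$ such that
\begin{equation}
 \EP{\alpha}(\rho^{\otimes2})<2\EP{\alpha}(\rho)\quad\text{for all }\alpha\in[0,\infty].
\end{equation}
\end{theorem}

\begin{proof}
The sequence $2^{-j}\EP{1}(W^{\otimes2^j})$ is nonincreasing, and by Eq.~\eqref{eq:werner} it is not constant. Hence some tensor power $\tau_1$ of $W$ has $\Delta_1(\tau_1)>0$. By Lemma~\ref{lem:continuity} in Appendix~\ref{app:sum}, there is $0<\kappa<1$ such that $\Delta_\alpha(\tau_1)>0$ whenever $|\alpha-1|<\kappa$. Theorem~\ref{thm:below} with large $m$ gives a state $\tau_2$ with positive gap throughout $[0,1-\kappa]$. Theorem~\ref{thm:above} with $\beta=1+\kappa$ and large $d$ gives a state $\tau_3$ with positive gap throughout $[1+\kappa,\infty]$.

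Mix these states with weights $w_l>0$, and give both parties the label:
\begin{equation}
 \rho=\sum_{l=1}^3w_l\,\proj l\otimes\proj l\otimes\tau_l .
 \label{eq:flagged}
\end{equation}
Lemma~\ref{lem:flag} shows that at every finite order, $\rho$ has a positive gap as soon as one component does. It also shows that $\rho$ has a positive gap at $\alpha=\infty$ if $\tau_3$ does and $w_3$ is close enough to one. This covers all orders.
\end{proof}

\section{Outlook}

No R\'enyi order makes the entanglement of purification additive. At every order except possibly one, the one-copy value can exceed the regularized value by a constant fraction of the number of qubits. Table~\ref{tab:summary} compares these results with earlier work.

\begin{table}[t]
\caption{\label{tab:summary}Violations of additivity by R\'enyi order. The ratio is $\EP{\alpha}(\rho^{\otimes2})/2\EP{\alpha}(\rho)$ in the limit of large dimension. It is never below $1/2$.}
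\begin{ruledtabular}
\begin{tabular}{lll}
Order & Earlier work & This work\\
\hline
$0\le\alpha<1$ & gap $\le1$ bit~\cite{NK} & ratio $1/2$\\
$\alpha=1$ & nonadditive~\cite{KN} & no new bound\\
$1<\alpha\le\infty$ & open away from $1$ & ratio $\le\frac34+\frac1{4\alpha}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both constructions degenerate as $\alpha\to1$, for opposite reasons. The first relies on the fact that a fixed amount of weight in the Schmidt tail dominates the entropy below one. The second relies on the fact that the tail is negligible above one. Neither bounds the size of the von Neumann gap. Above one, our results place the best two-copy ratio between $1/2$ and $(3+1/\alpha)/4$, and we do not know its value.

Our states are much larger than those of Ref.~\cite{NK}, and they do not bear on the conjecture made there for classical two-qubit states at $1\le\alpha<2$. We have not optimized the label length $n$. A sharper form of Theorem~\ref{thm:subspace} might give an order-two counterexample of modest dimension. It would also be useful to know whether separable states can violate additivity at that order.

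\begin{thebibliography}{99}

\bibitem{WernerHolevo} R. F. Werner and A. S. Holevo, Counterexample to an additivity conjecture for output purity of quantum channels, J. Math. Phys. \textbf{43}, 4353 (2002).

\bibitem{HaydenWinter} P. Hayden and A. Winter, Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$, Commun. Math. Phys. \textbf{284}, 263 (2008).

\bibitem{ASW} G. Aubrun, S. Szarek, and E. Werner, Nonadditivity of R\'enyi entropy and Dvoretzky's theorem, J. Math. Phys. \textbf{51}, 022102 (2010).

\bibitem{Hastings} M. B. Hastings, Superadditivity of communication capacity using entangled inputs, Nat. Phys. \textbf{5}, 255 (2009).

\bibitem{LLNW} D. Leung, B. Lovitz, I. Nechita, and P. Wu, Counterexamples to additivity of minimum output $p$-R\'enyi entropy of quantum channels for all $p\ge0$, arXiv:2607.15210.

\bibitem{DerksenLovitz} H. Derksen and B. Lovitz, Constructive counterexamples to the additivity of minimum output R\'enyi entropy of quantum channels for all $p>1$, arXiv:2510.07547.

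\bibitem{Terhal} B. M. Terhal, M. Horodecki, D. W. Leung, and D. P. DiVincenzo, The entanglement of purification, J. Math. Phys. \textbf{43}, 4286 (2002).

\bibitem{Hayashi} M. Hayashi, Optimal visible compression rate for mixed states is determined by entanglement of purification, Phys. Rev. A \textbf{73}, 060301(R) (2006).

\bibitem{Khanian} Z. Baghali Khanian, Strong converse bounds for compression of mixed states, arXiv:2206.09415.

\bibitem{ChenWinter} J. Chen and A. Winter, Non-additivity of the entanglement of purification (beyond reasonable doubt), arXiv:1206.1307.

\bibitem{NK} A.-R. Negari and Z. Baghali Khanian, R\'enyi entanglement of purification is non-additive, arXiv:2608.28897.

\bibitem{KN} Z. Baghali Khanian and A.-R. Negari, Entanglement of purification for Werner states: canonical purification and nonadditivity, arXiv:2610.03630.

\bibitem{Krohn} A. Krohn-Grimberghe, The entanglement of purification is not additive, arXiv:2609.29539.

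\bibitem{FarajiKhanian} S. Faraji and Z. Baghali Khanian, Additivity results for the R\'enyi-2 entanglement of purification, arXiv:2605.15439.

\bibitem{Faraji} S. Faraji, R\'enyi-2 entanglement of purification of the symmetric Werner state, arXiv:2611.00144.

\bibitem{BhatiaKittaneh} R. Bhatia and F. Kittaneh, Norm inequalities for partitioned operators and an application, Math. Ann. \textbf{287}, 719 (1990).

\bibitem{JSWZ} R. Jain, Y. Shi, Z. Wei, and S. Zhang, Efficient protocols for generating bipartite classical distributions and quantum states, IEEE Trans. Inf. Theory \textbf{59}, 5171 (2013).

\bibitem{LWdW} T. Lee, Z. Wei, and R. de Wolf, Some upper and lower bounds on PSD-rank, arXiv:1407.4308.

\bibitem{MolinaWatrous} A. Molina and J. Watrous, Hedging bets with correlated quantum strategies, Proc. R. Soc. A \textbf{468}, 2614 (2012).

\bibitem{HRS} S. B. Hopkins, P. Raghavendra, and A. Shetty, Matrix discrepancy from quantum communication, arXiv:2110.10099.

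\bibitem{BJM} N. Bansal, H. Jiang, and R. Meka, Resolving matrix Spencer conjecture up to poly-logarithmic rank, arXiv:2208.11286.

\bibitem{Tropp} J. A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. \textbf{8}, 1 (2015).

\bibitem{ChorGoldreich} B. Chor and O. Goldreich, Unbiased bits from sources of weak randomness and probabilistic communication complexity, SIAM J. Comput. \textbf{17}, 230 (1988).

\bibitem{Gordon} Y. Gordon, Some inequalities for Gaussian processes and applications, Israel J. Math. \textbf{50}, 265 (1985).

\bibitem{DavidsonSzarek} K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I (North-Holland, 2001), p.~317.

\bibitem{Choi} M.-D. Choi, Completely positive linear maps on complex matrices, Linear Algebra Appl. \textbf{10}, 285 (1975).

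\end{thebibliography}

\clearpage
\onecolumngrid
\appendix

\section{The Schmidt tail of an arbitrary purification}\label{app:tail}

This appendix completes the proof of Theorem~\ref{thm:classical} and constructs short representative lists. The argument follows the known link between matrix concentration and quantum random access codes~\cite{HRS,BJM}. We use the matrix Khintchine inequality in the following form~\cite[Theorem~4.1.1]{Tropp}. For Hermitian $m\times m$ matrices $D_j$ and independent uniform signs $x_j$,
\begin{equation}
 \mathbb E_x\Bigl\|\sum_jx_jD_j\Bigr\|_\infty\le\sqrt{2\ln(2m)}\;\Bigl\|\sum_jD_j^2\Bigr\|_\infty^{1/2}.
 \label{eq:khintchine}
\end{equation}

\subsection{Proof of the tail bound}

Take any purification of $\rho_m$, and let $\omega$ be its marginal on $BB'$. The eigenvalues of $\omega$ are the Schmidt weights $q_l$. Measuring $A$ gives a uniform outcome $i$ and leaves a state $\omega_i$ on $BB'$, with $\omega=N^{-1}\sum_i\omega_i$. Define
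\begin{equation}
 Q_j=\sum_{y=\pm1}\proj{j,y}\otimes I_{B'},
 \qquad
 Z_j=\sum_{y=\pm1}y\,\proj{j,y}\otimes I_{B'} .
\end{equation}
The $Q_j$ are orthogonal projectors summing to the identity, and $Z_j=Z_jQ_j=Q_jZ_j$ and $Z_j^2=Q_j$. Equation~\eqref{eq:P} gives
\begin{equation}
 \Tr\omega_iZ_j=\frac{x^i_j}{\sqrt2\,m}.
 \label{eq:correlation}
\end{equation}

Let $\Pi$ project onto $r$ leading eigenvectors of $\omega$, with $r$ as in Eq.~\eqref{eq:r}. We must bound $T=\Tr\omega(I-\Pi)=\sum_{l>r}q_l$ from below. Put
\begin{equation}
 \theta=\frac1{128\ln(2m)},
 \qquad
 \mathcal J=\{j:\Tr\Pi Q_j\le\theta\}.
\end{equation}
Since $\sum_j\Tr\Pi Q_j=r\le\theta m/8$, we have $|\mathcal J|\ge7m/8$. For a string $x$ set $Z(x)=\sum_{j\in\mathcal J}x_jZ_j$. Its terms have orthogonal supports, so $\|Z(x)\|_\infty\le1$. By Eq.~\eqref{eq:correlation},
\begin{equation}
 \frac1N\sum_i\Tr\omega_iZ(x^i)=\frac{|\mathcal J|}{\sqrt2\,m}\ge\frac7{8\sqrt2}.
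 \label{eq:total}
\end{equation}
We now bound separately the parts of this correlation inside and outside the range of $\Pi$.

Inside the range, put $D_j=\Pi Z_j\Pi$ for $j\in\mathcal J$ and $D_j=0$ otherwise. For $j\in\mathcal J$ we have $\|Q_j\Pi Q_j\|_\infty\le\Tr\Pi Q_j\le\theta$, and therefore
\begin{equation}
 D_j^2=\Pi Z_j\,(Q_j\Pi Q_j)\,Z_j\Pi\le\theta\,\Pi Q_j\Pi .
\end{equation}
Summing over $j$ gives $\|\sum_jD_j^2\|_\infty\le\theta$. The $D_j$ act on a space of dimension $r\le m$, so we may pad them with zeros to $m\times m$ matrices. Their signed sums $\Pi Z(x)\Pi$ have norm at most one. Equations~\eqref{eq:representative} and \eqref{eq:khintchine} then yield
\begin{equation}
 \frac1N\sum_i\Tr\omega_i\,\Pi Z(x^i)\Pi
 \le\frac1N\sum_i\Bigl\|\sum_jx^i_jD_j\Bigr\|_\infty
 \le\sqrt{2\theta\ln(2m)}+\frac18=\frac14 .
 \label{eq:inside}
\end{equation}

For the remaining part, write $Z-\Pi Z\Pi=(I-\Pi)Z+\Pi Z(I-\Pi)$ with $Z=Z(x^i)$. By the Cauchy--Schwarz inequality, each term has expectation at most $\sqrt{\Tr\omega_i(I-\Pi)}$ in modulus. Concavity of the square root gives
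\begin{equation}
 \frac1N\sum_i\Tr\omega_i\bigl[Z(x^i)-\Pi Z(x^i)\Pi\bigr]\le2\sqrt T .
 \label{eq:outside}
\end{equation}
Equations~\eqref{eq:total}, \eqref{eq:inside}, and \eqref{eq:outside} imply $2\sqrt T\ge7/(8\sqrt2)-1/4>0.36$. Hence $T>0.0324>1/32$, which proves Eq.~\eqref{eq:tail}.

\subsection{A representative list of polynomial length}

The tuples $D=(D_1,\dots,D_m)$ of Hermitian $m\times m$ matrices form a real vector space of dimension $m^3$. Write $f_D(x)=\|\sum_jx_jD_j\|_\infty$. Then $\max_xf_D(x)$ is a norm on this space, and Eq.~\eqref{eq:representative} concerns its unit ball. By the standard volume bound, that ball contains a $\frac1{32}$-net with at most $65^{m^3}$ points.

Draw $x^1,\dots,x^N$ independently and uniformly. For a fixed net point, $f_D$ takes values in $[0,1]$. By Hoeffding's inequality, its sample mean exceeds its expectation by more than $\frac1{16}$ with probability at most $e^{-N/128}$. For $N=600m^3$ we have $65^{m^3}e^{-N/128}<1$, so some list avoids this event at every net point. Passing from an arbitrary $D$ in the ball to a nearest net point changes the sample mean and the expectation by at most $\frac1{32}$ each. The total error is at most $\frac18$, as required.

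\section{Why the Fourier modes share one unit of weight}\label{app:fourier}

We prove Eq.~\eqref{eq:budget}. The proof rests on the small operator norm of the character matrices of the inner product, the same property that makes this function a two-source extractor~\cite{ChorGoldreich}.

For $t\in\mathbb Z_s$, let $H_t=[\zeta^{t\,a\cdot b}]_{a,b}$. This $k\times k$ matrix is the $n$th tensor power of $h_t=[\zeta^{txy}]_{x,y\in\mathbb Z_s}$. The $(y,y')$ entry of $h_t^\dagger h_t$ is $s$ if $t(y-y')=0$ in $\mathbb Z_s$, and zero otherwise. Hence $\|h_t\|_\infty^2=s\gcd(t,s)$. For $t\ne0$ we have $\gcd(t,s)\le s/\ell$, and so
\begin{equation}
 \|H_t\|_\infty\le k\,\ell^{-n/2}=k\eta^3 .
 \label{eq:Ht}
\end{equation}

Let $P_a=\proj a\otimes I_{A'}$ and $Q_b=\proj b\otimes I_{B'}$ select the block rows and block columns of the matrices $W_t$ in Eq.~\eqref{eq:Wt}. The maps
\begin{equation}
 \mathcal T_t(L)=\sum_{a,b}\zeta^{t\,a\cdot b}P_aLQ_b
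\end{equation}
are unitary for the inner product $\langle L,L'\rangle=\Tr L^\dagger L'$. They satisfy $\mathcal T_t\mathcal T_{u}=\mathcal T_{t+u}$ and $W_t=\mathcal T_t(W_0)$. Put $r_t=\rank L_t$.

\begin{lemma}\label{lem:cross}
For $t\ne u$,
\begin{equation}
 \bigl|\langle\mathcal T_{-t}(L_t),\mathcal T_{-u}(L_u)\rangle\bigr|\le\eta^3\sqrt{r_tr_u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi$ project onto the range of $L_t^\dagger$, and let $\Pi$ project onto the range of $L_u$. Because $L_t$ and $L_u$ are truncated singular value decompositions, $L_t=W_t\Xi$ and $L_u=\Pi W_u$. Each block row and each block column of $W_t$ or $W_u$ consists of $k$ blocks of Hilbert--Schmidt norm $1/k$. Therefore
\begin{equation}
 \|P_aL_t\|_\infty\le\|P_aW_t\|_2=k^{-1/2},
 \qquad
 \|L_uQ_b\|_\infty\le\|W_uQ_b\|_2=k^{-1/2}.
\end{equation}
Define $F_a=\Pi P_aL_t$ and $G_b=L_uQ_b\Xi$. It follows that
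\begin{equation}
 \sum_a\|F_a\|_2^2\le\frac1k\sum_a\|\Pi P_a\|_2^2=\frac{r_u}k,
 \qquad
 \sum_b\|G_b\|_2^2\le\frac1k\sum_b\|Q_b\Xi\|_2^2=\frac{r_t}k .
 \label{eq:FG}
\end{equation}
Since $\Xi L_t^\dagger=L_t^\dagger$ and $\Pi L_u=L_u$, we have $\langle F_a,G_b\rangle=\Tr L_t^\dagger P_aL_uQ_b$. Thus
\begin{equation}
 \langle\mathcal T_{-t}(L_t),\mathcal T_{-u}(L_u)\rangle
 =\langle L_t,\mathcal T_{t-u}(L_u)\rangle
 =\sum_{a,b}(H_{t-u})_{ab}\,\langle F_a,G_b\rangle .
\end{equation}
The last sum is a matrix element of $H_{t-u}\otimes I$ between the vectors $(F_a)_a$ and $(G_b)_b$. By Eqs.~\eqref{eq:Ht} and \eqref{eq:FG}, its modulus is at most $k\eta^3\cdot\sqrt{r_tr_u}/k$.
\end{proof}

Now put $\Lambda=\sum_t\|L_t\|_2^2$. Every nonzero singular value of $L_t$ exceeds $\eta$, so $\sum_tr_t\le\Lambda/\eta^2$. Moreover,
\begin{equation}
 \|L_t\|_2^2=\langle L_t,W_t\rangle=\langle\mathcal T_{-t}(L_t),W_0\rangle .
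\end{equation}
Sum over $t$, and apply the Cauchy--Schwarz inequality with $\|W_0\|_2=1$. Lemma~\ref{lem:cross} gives
\begin{equation}
 \Lambda^2\le\Bigl\|\sum_t\mathcal T_{-t}(L_t)\Bigr\|_2^2
 \le\Lambda+\eta^3\sum_{t\ne u}\frac{r_t+r_u}2
 \le\Lambda+s\eta^3\sum_tr_t
 \le\Lambda\,(1+s\eta).
\end{equation}
Hence $\Lambda\le1+s\eta$, which is Eq.~\eqref{eq:budget}. No step depends on the dimensions of $A'$ and $B'$.

\section{A highly entangled real subspace}\label{app:random}

Equation~\eqref{eq:dvoretzky} is a real version of the estimate in Refs.~\cite{HaydenWinter,ASW}. We derive it because we need a subspace that is closed under conjugation and has a prescribed dimension. Let $p=2\beta$ and $d^{1+1/\beta}\le s\le2d^{1+1/\beta}$. Let $G:\mathbb R^s\to\mathbb R^{d\times d}$ be a linear map with independent standard Gaussian entries, and let $\Gamma$ be a standard Gaussian $d\times d$ matrix.

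We use three standard facts. First, the Chevet--Gordon inequality~\cite{Gordon} states that for any norm with $\|\cdot\|\le\|\cdot\|_2$,
\begin{equation}
 \mathbb E\max_{|v|=1}\|Gv\|\le\mathbb E\|\Gamma\|+\sqrt s .
\end{equation}
Second, $\mathbb E\|\Gamma\|_\infty\le2\sqrt d$. Third, for $s\le d^2$, we have $\min_{|v|=1}\|Gv\|_2\ge d-\sqrt s-z$ with probability at least $1-e^{-z^2/2}$. For the last two facts, see Ref.~\cite[Theorem~II.13]{DavidsonSzarek}.

Since $\mathbb E\|\Gamma\|_p\le2d^{1/2+1/p}\le2\sqrt s$, the first fact and Markov's inequality give $\max_{|v|=1}\|Gv\|_p\le6\sqrt s$ with probability at least $1/2$. Because $\beta>1$, we have $\sqrt s+2\le d/2$ for large $d$. The third fact with $z=2$ then gives $\min_{|v|=1}\|Gv\|_2\ge d/2$ with probability at least $1-e^{-2}>1/2$. Fix a map $G$ with both properties. Its range has dimension $s$, and every $X$ in it satisfies $\|X\|_p\le12(\sqrt s/d)\|X\|_2$.

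Let $\cU$ be the complex span of this range. Any element of $\cU$ has the form $X=X_1+\mathrm iX_2$ with $X_1,X_2$ in the range of $G$, and $\|X\|_2^2=\|X_1\|_2^2+\|X_2\|_2^2$. Hence
\begin{equation}
 \|X\|_p\le\frac{12\sqrt s}d\bigl(\|X_1\|_2+\|X_2\|_2\bigr)\le\frac{12\sqrt2\,\sqrt s}d\,\|X\|_2\le\frac{17\sqrt s}d\,\|X\|_2 .
\end{equation}

\section{How violations at different orders combine}\label{app:sum}

This appendix proves the two lemmas used for Theorem~\ref{thm:all}. The first uses the extreme-point argument by which Ref.~\cite{Terhal} bounds the ancilla dimension.

\begin{lemma}\label{lem:continuity}
If $\Delta_1(\tau)>0$, then $\Delta_\alpha(\tau)>0$ for all $\alpha$ in a neighborhood of one.
\end{lemma}

\begin{proof}
The entropy of a fixed purification is continuous in $\alpha$, so $\limsup_{\alpha\to1}\EP{\alpha}(\tau^{\otimes2})\le\EP{1}(\tau^{\otimes2})$. It remains to show that $\liminf_{\alpha\to1}\EP{\alpha}(\tau)\ge\EP{1}(\tau)$. For $\alpha<1$ this follows from $S_\alpha\ge S_1$.

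For $1<\alpha<\infty$, fix a purification $\psi_{ABE}$ with $\dim E=R=\rank\tau$. The $AA'$ marginals of purifications of $\tau$ are exactly the states $(\mathrm{id}\otimes\mathcal N)(\psi_{AE})$, where $\mathcal N$ is a channel from $E$ to $A'$. The function $\sigma\mapsto\Tr\sigma^\alpha$ is convex, so for each $A'$ the optimum is attained at an extreme channel. Such a channel has at most $R$ Kraus operators~\cite{Choi}, and it comes from a purification with $\dim B'\le R$. We may therefore restrict to Schmidt rank at most $d_BR$. On probability vectors of that length, $S_\alpha$ increases to $S_1$ as $\alpha\downarrow1$, and the convergence is uniform by Dini's theorem. Hence $\EP{\alpha}(\tau)\ge\EP{1}(\tau)-o(1)$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $\rho$ be as in Eq.~\eqref{eq:flagged}, with all $w_l>0$. If $\alpha<\infty$ and $\Delta_\alpha(\tau_l)>0$ for some $l$, then $\Delta_\alpha(\rho)>0$. If $\Delta_\infty(\tau_3)>0$ and $w_3$ is close enough to one, then $\Delta_\infty(\rho)>0$.
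\end{lemma}

\begin{proof}
Every purification of $\rho$ has the form $\sum_l\sqrt{w_l}\ket l\ket l\ket{\Psi_l}$, where $\ket{\Psi_l}$ purifies $\tau_l$. Bob holds a copy of $l$, so the marginal on Alice's side is $\bigoplus_lw_l\Tr_{BB'}\proj{\Psi_l}$. Conversely, any purifications of the $\tau_l$ can be combined in this way after adding a copy of $l$ to $A'$. The blocks can therefore be optimized separately. With $e_l=\EP{\alpha}(\tau_l)$, we obtain
\begin{equation}
 \EP{\alpha}(\rho)=
 \begin{cases}
 \dfrac1{1-\alpha}\log\sum_lw_l^\alpha\,2^{(1-\alpha)e_l},&\alpha\in[0,\infty),\ \alpha\ne1,\\[2mm]
 \sum_lw_l\,(e_l-\log w_l),&\alpha=1,\\[1mm]
 \min_l\,(e_l-\log w_l),&\alpha=\infty .
 \end{cases}
 \label{eq:flagformula}
\end{equation}

The state $\rho^{\otimes2}$ has the same form, with weights $w_lw_{l'}$ and components $\tau_l\otimes\tau_{l'}$. Its component values satisfy $e_{ll'}=\EP{\alpha}(\tau_l\otimes\tau_{l'})\le e_l+e_{l'}$. If all of these were equalities, Eq.~\eqref{eq:flagformula} would give $\EP{\alpha}(\rho^{\otimes2})=2\EP{\alpha}(\rho)$. For finite $\alpha$ the formula is strictly increasing in each component value, so a single strict inequality $e_{ll}<2e_l$ implies $\Delta_\alpha(\rho)>0$.

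At $\alpha=\infty$, the minimum in Eq.~\eqref{eq:flagformula} is attained at $l=3$ once $w_1$ and $w_2$ are small enough. In that case
\begin{equation}
 \EP{\infty}(\rho^{\otimes2})\le e_{33}-2\log w_3<2(e_3-\log w_3)=2\EP{\infty}(\rho).
\end{equation}
\end{proof}

\end{document}
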